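\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\la}{{\underline\alpha}}
\newcommand{\ua}{{\overline\alpha}}
\newcommand{\lJ}{\underline J}
\newcommand{\uJ}{\overline J}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}

\title{A short proof of Dirichlet heat kernel estimates for symmetric
jump processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the sharp Dirichlet heat kernel estimates of
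Grzywny, Kim and Kim for symmetric pure jump processes in $C^{1,1}$ open
sets. The curvature of the boundary is controlled using only the
monotonicity and subadditivity of a renewal function, and all boundary
factors come from the mean of one stopping time. As a by-product, the
smoothness assumption on the L\'evy density is removed.
\end{abstract}

\section{Introduction}

The Dirichlet heat kernel $p_D(t,x,y)$ is the transition density of a
Markov process killed when it leaves an open set $D$. For jump processes
one expects it to behave like the free kernel multiplied by one boundary
factor for $x$ and one for $y$. The main task is to identify these factors.

For the fractional Laplacian this was done by Chen, Kim and Song
\cite{CKS10} in $C^{1,1}$ open sets, and by Bogdan, Grzywny and Ryznar
\cite{BGR10} in rougher sets. L\'evy processes with weak scaling were
treated in \cite{BGR14,CKS14}, and stable-like processes with variable
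coefficients in \cite{KK}. Grzywny, Kim and Kim \cite{GKK} allowed weak
scaling, variable coefficients, and damped or truncated large jumps all at
once. The purpose of this paper is to prove their main results,
\cite[Theorems 1.3 and 1.5]{GKK}, in a simpler way.

Among later works, \cite{CKSV} gives a general factorization of $p_D$ by
survival probabilities, which must then be estimated separately. Boundary
decay for operators of fixed order is obtained in \cite{KW} by Campanato
theory (H\"older coefficients) and in \cite{GR} by iterated comparison with
half-space solutions (translation invariant operators). A barrier in balls
for unimodal L\'evy processes is constructed in the preprint \cite{U}, of
which we have seen only excerpts.

\medskip
We write $f\asymp g$ when $f/g$ lies between two positive constants, and
$\wedge,\vee$ for minimum and maximum. Let $d\ge1$ and $0<\la\le\ua<2$. Let
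$\phi$ be an increasing bijection of $[0,\infty)$ such that
\begin{equation}\tag{WS}
\underline c\,(R/r)^{\la}\le \phi(R)/\phi(r)\le\overline C\,(R/r)^{\ua},
\qquad 0<r\le R,
\end{equation}
and put $\nu(r):=1/(r^d\phi(r))$. Let $\kappa$ be a symmetric Borel function
on $\Rd\times\Rd$ with $L_0^{-1}\le\kappa\le L_0$, and let $J\ge0$ be a
symmetric Borel kernel. The following conditions are those of \cite{GKK}.
\begin{description}
\item[(K$_\eta$)] For some $\eta>\ua/2$,
$|\kappa(x,x+h)-\kappa(x,x)|\le L_3|h|^\eta$ whenever $|h|\le1$.
\item[(J1)] All of the following hold:\\
{\bf(J1.1)} $J(x,y)=\kappa(x,y)\nu(|x-y|)$ for $|x-y|\le1$;\\
{\bf(J1.2)} $\sup_x\int_{|x-y|>1}J(x,y)\,dy<\infty$;\\
{\bf(J1.3)} for each $M>0$, $J(x,y)\asymp\nu(|x-y|)$ on $\{|x-y|<M\}$.
\item[(J2)] $J(x,y)=\kappa(x,y)\nu(|x-y|)/\chi(|x-y|)$, where $\chi$ is
non-decreasing, constant on $(0,1]$, and
$L_1e^{\gamma_1r^\beta}\le\chi(r)\le L_2e^{\gamma_2r^\beta}$ for $r>1$. Here
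$L_i,\gamma_i>0$ and $\beta\in[0,\infty]$.
\end{description}
In (J2) we absorb a constant into $\kappa$, so that $\chi=1$ on $(0,1]$. The
case $\beta=\infty$ means that $J(x,y)=0$ for $|x-y|>1$. Note that (J2)
implies (J1.1) and (J1.2).

Under (J1.1) and (J1.2), the form
$\mathcal E(f,f):=\frac12\iint(f(x)-f(y))^2J(x,y)\,dx\,dy$, with its maximal
domain in $L^2(\Rd)$, is a regular Dirichlet form \cite{SU}. It defines a
conservative Hunt process $Y$, which can start at any point and has a
continuous transition density $p(t,x,y)$ \cite{CKK09}. Its L\'evy system is
given by $J$ \cite[Appendix A]{CK}. For open $D$, let $\tau_D$ be the exit
time from $D$. The process killed at $\tau_D$ has a symmetric continuous
transition density $p_D$, which we extend by zero outside $D\times D$. All
this is the setting of \cite{GKK}.

For $d\ge2$, an open set $D$ is $C^{1,1}$ with characteristics
$(R_0,\Lambda)$ if, for each $z\in\partial D$, in some orthonormal
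coordinates centered at $z$, the set $D\cap B(z,R_0)$ is the part of
$B(z,R_0)$ above the graph of a function $\varphi$ with $\varphi(0)=0$,
$\nabla\varphi(0)=0$, $|\nabla\varphi|\le\Lambda$ and
$\mathrm{Lip}(\nabla\varphi)\le\Lambda$. For $d=1$, $D$ is a union of open
intervals whose lengths and mutual distances are at least $R_0$. Let
$\delta_D(x)$ be the distance from $x$ to $D^c$, and set
\[
\Psi(t,x):=1\wedge\sqrt{\frac{\phi(\delta_D(x))}{t}},\qquad
q(t,r):=[\phi^{-1}(t)]^{-d}\wedge t\nu(r)=t\,\nu\big(r\vee\phi^{-1}(t)\big).
\]
A time $T>0$ is fixed throughout.

\begin{thm}\label{t:A}
Assume {\rm(J1)} and {\rm(K$_\eta$)}, and let $D$ be a bounded $C^{1,1}$ open
set.
\begin{description}
\item[\rm(1)] For $t\in(0,T]$ and $x,y\in D$,
\begin{equation}\label{e:A}
p_D(t,x,y)\asymp\Psi(t,x)\Psi(t,y)\,q(t,|x-y|).
\end{equation}
In the upper bound, $q(t,|x-y|)$ may be replaced by $p(t,x,y)$. The same is
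true of the lower bound if $J$ is bounded on $\{|x-y|>1\}$.
\item[\rm(2)] Let $-\lambda^D$ be the largest eigenvalue of the generator of
the killed process. Then $\lambda^D>0$, and for $t\ge T$ and $x,y\in D$,
\[
p_D(t,x,y)\asymp e^{-\lambda^Dt}\sqrt{\phi(\delta_D(x))}\sqrt{\phi(\delta_D(y))}.
\]
\end{description}
\end{thm}

To state the result under (J2), define for $a,\gamma>0$ and $t\le T$
\[
F_{a,\gamma}(t,r):=
\begin{cases}
[\phi^{-1}(t)]^{-d}\wedge t\nu(r)e^{-\gamma r^\beta},&\beta\in[0,1],\\
q(t,r),&\beta\in(1,\infty],\ r<1,\\
t\exp\big\{-a\big(r(\log\frac{Tr}t)^{1-1/\beta}\wedge r^\beta\big)\big\},
 &\beta\in(1,\infty),\ r\ge1,\\
(t/(Tr))^{ar},&\beta=\infty,\ r\ge1.
\end{cases}
\]
Under (J2) there are $a_0,C>0$ such that
\begin{equation}\label{e:free}
p(t,x,y)\le CF_{a_0,\gamma_1}(t,|x-y|),\qquad t\le T,\ x,y\in\Rd;
\end{equation}
see (F2) and Lemma \ref{l:free} below. Let $a_0$ be \emph{any} such constant.

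\begin{thm}\label{t:B}
Assume {\rm(J2)} and {\rm(K$_\eta$)}, and let $D$ be a $C^{1,1}$ open set.
There are $a,c,C>0$ such that the following hold for $t\in(0,T]$, $x,y\in D$
and $\ell:=|x-y|$.
\begin{description}
\item[\rm(1)] We have
\[
p_D(t,x,y)\le C\,\Psi(t,x)\Psi(t,y)
\begin{cases}
F_{a_0\wedge\gamma_1,\gamma_1}(t,\ell/6),&\beta<\infty,\\
F_{a_0,\gamma_1}(t,\ell/4),&\beta=\infty.
\end{cases}
\]
\item[\rm(2)] If $\beta\le1$, or $\beta\in(1,\infty)$ and $\ell<1$, or
$\beta=\infty$ and $\ell\le4/5$, then
\[
p_D(t,x,y)\ge c\,\Psi(t,x)\Psi(t,y)F_{a,\gamma_2}(t,\ell).
\]
\item[\rm(3)] Suppose that any $z,w\in D$ can be joined by a curve in $D$ of
length at most $\lambda_1|z-w|$. Then
\[
p_D(t,x,y)\ge c\,\Psi(t,x)\Psi(t,y)
\begin{cases}
F_{a,\gamma_2}(t,\ell),&\beta\in(1,\infty),\ \ell\ge1,\\
F_{a,\gamma_2}(t,5\ell/4),&\beta=\infty,\ \ell\ge4/5.
\end{cases}
\]
\item[\rm(4)] If $\beta\in(1,\infty)$ and $\ell\ge1$, then, whether or not $x$
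and $y$ are in the same component of $D$,
\[
p_D(t,x,y)\ge c\,\Psi(t,x)\Psi(t,y)\,t\nu(\ell)e^{-\gamma_2(5\ell/4)^\beta}.
\]
\item[\rm(5)] If $\beta=\infty$ and $D$ is bounded and connected, then the
conclusion of Theorem \ref{t:A}(2) holds.
\end{description}
\end{thm}

\begin{remark}\label{r:stat}
In \cite{GKK} these theorems carry the further hypothesis (SD), that $\phi$
is $C^1$ and $-\nu'(r)/r$ is decreasing. We do not need it.

Two details of \cite[Theorem 1.3(1)]{GKK} have to be corrected. First, it is
stated with $p$ in place of $q$, on the strength of the claim that
$p\asymp q$ at bounded distances under (J1) \cite[Theorem 1.1]{GKK}. That
claim, and the lower bound with $p$, can fail if $J$ is unbounded away from
the diagonal. Second, the constant must be allowed to depend on $\diam(D)$,
as it does in the proof given there. Remark \ref{r:ex} gives examples for
both points.
\end{remark}

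Beyond the setting above, we quote three results. All three are also used in
\cite{GKK}. Two concern the free kernel, and the third concerns a L\'evy
process on the line. Let $Z$ be the isotropic pure jump L\'evy process with
L\'evy density $\nu(|h|)$, and $Z^1$ its first coordinate.
\begin{description}
\item[(F1)] \cite[Theorem 1.2]{CK}. If $J(x,y)\asymp\nu(|x-y|)$ on all of
$\Rd\times\Rd$, then $p(t,x,y)\asymp q(t,|x-y|)$ for all $t>0$ and
$x,y\in\Rd$.
\item[(F2)] \cite[Theorems 1.2 and 1.4]{CKK11}. Under (J2) with
$\beta\in(1,\infty]$, \eqref{e:free} holds for some $a_0,C>0$. (The case
$T=1$, applied to the kernel $TJ$, gives the general case.)
\item[(F3)] \cite[Theorem 2]{Sil}, \cite[Section 2.2 and Proposition
2.4]{BGR15}. Let $V$ be the renewal function of the ladder height process of
$Z^1$, with $V=0$ on $(-\infty,0]$. Then $V$ is non-decreasing and
subadditive, and
\[
V(r)^{-2}\asymp\int_{\Rd}\big(1\wedge|h|^2r^{-2}\big)\nu(|h|)\,dh,\qquad r>0.
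\]
Moreover $V(s)=\E_sV(Z^1_{\tau_I})$ for $s\in I$, whenever $I$ is an open
interval with compact closure in $(0,\infty)$.
\end{description}

The test function $V(\delta_D)$ is due to Kim, Song and Vondra\v cek
\cite{KSV}, and we follow \cite{BGR15} in using it only for a ball and for
the exterior of a ball. The hard step in \cite{BGR15,GKK} is to bound the
generator on this function, which is done there through estimates of $V'$.
In \cite{GKK} this takes gradient estimates for harmonic functions, which
are the reason for (SD), and a Harnack inequality for $V'$. Our main
simplification is to replace these by the elementary identity
\eqref{e:swap}. The second is to estimate just one quantity near the
boundary, the mean of a truncated exit time (Theorem \ref{t:exit}). All the
upper bounds then follow from one inequality (Proposition \ref{p:up}) and all
the lower bounds from another (Proposition \ref{p:chain}). No Harnack
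inequality or separate interior lower bound is needed.

The other ideas are known, and we prove what we use of them. Section
\ref{s:gen} follows \cite[Section 2]{GKK}. Decomposing $p_D$ at an exit time
by the L\'evy system goes back to \cite{BGR10,CKS10,CKS12,BGR14}. Treating
large jumps as a bounded perturbation is Meyer's construction, as used in
\cite{BBCK,BGK}. The step length in the chaining argument is that of
\cite{CKK11}, and the large time argument is the usual one for intrinsic
ultracontractivity \cite{DS}.

Section \ref{s:gen} contains Dynkin's formula for $Y$. The test function is
studied in Section \ref{s:V} and the exit time in Section \ref{s:exit}.
Sections \ref{s:up} and \ref{s:low} give the upper and lower bounds.

From now on (J1.1), (J1.2) and (K$_\eta$) are in force. The letters $c,C$
denote positive constants which may change from line to line. They may depend
on $d,\phi,T,R_0,\Lambda$ and the constants in the hypotheses on $\kappa$ and
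$J$ and in \eqref{e:free}. They depend on $\diam(D)$ only when $D$ is assumed
bounded, and on $\lambda_1$ only in Theorem \ref{t:B}(3).

\section{Dynkin's formula for $Y$}\label{s:gen}

By (WS) and polar coordinates, for $r>0$, $\theta>\ua$ and
$\vartheta\in\{0,1/2\}$,
\begin{equation}\label{e:int}
\int_{|h|\le r}|h|^\theta\nu(|h|)\,dh\le\frac{C_\theta r^\theta}{\phi(r)},
\qquad
\int_{|h|>r}\phi(|h|)^{\vartheta}\nu(|h|)\,dh\le C\phi(r)^{\vartheta-1}.
\end{equation}
Put $\cL^\eps f(x):=\int_{|h|>\eps}(f(x+h)-f(x))J(x,x+h)\,dh$ and
$\cL f:=\lim_{\eps\downarrow0}\cL^\eps f$.

\begin{lem}\label{l:dyn}
Let $f$ be a constant plus a function in $C_c^2(\Rd)$. Then $\cL f$ exists
everywhere, and for $0<r\le1$,
\begin{equation}\label{e:Lb}
\|\cL f\|_\infty\le\frac C{\phi(r)}
\big(r^2\|\nabla^2f\|_\infty+r\|\nabla f\|_\infty+\|f\|_\infty\big).
\end{equation}
For every $x\in\Rd$ and every bounded stopping time $S$,
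\begin{equation}\label{e:dyn}
\E_xf(Y_S)-f(x)=\E_x\int_0^S\cL f(Y_s)\,ds.
\end{equation}
\end{lem}

\begin{proof}
On $\{\eps<|h|\le r\}$, subtract from the integrand the odd function
$\kappa(x,x)\,h\cdot\nabla f(x)\,\nu(|h|)$. By (K$_\eta$), what remains is
bounded by
$C(\|\nabla^2f\|_\infty|h|^2+\|\nabla f\|_\infty|h|^{1+\eta})\nu(|h|)$. Since
$1+\eta>\ua$, \eqref{e:int} and (J1.2) show that the limit exists, and that
$\cL f$ and all $\cL^\eps f$ with $\eps<r$ satisfy \eqref{e:Lb}.

As $Y$ is conservative, we may assume that $f\in C^2_c$. At distance more than
$1$ from the support of $f$ we have $\cL f(x)=\int f(y)J(x,y)\,dy$, which is
integrable there by symmetry and (J1.2). So $\cL f\in L^1\cap L^\infty$. For
continuous compactly supported $g$ in the domain of $\mathcal E$, symmetry
gives $\mathcal E(f,g)=-\lim\int g\,\cL^\eps f=-\int g\,\cL f$. By regularity,
$f$ is in the domain of the $L^2$-generator, which maps it to $\cL f$. Hence
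the semigroup of $Y$ satisfies $P_tf-f=\int_0^tP_s\cL f\,ds$ a.e. Apply
$P_\eps$, which has a density, and let $\eps\downarrow0$: the identity holds
everywhere. Thus $f(Y_t)-\int_0^t\cL f(Y_s)\,ds$ is a $\p_x$-martingale, and
optional stopping gives \eqref{e:dyn}.
\end{proof}

Take a smooth $g:\Rd\to[0,1]$ with $g(0)=0$ and $g=1$ outside $B(0,1)$. The
lemma, applied to $g((\cdot-x)/r)$, gives a constant $C_0\ge1$ such that
\begin{equation}\label{e:move}
\p_x(|Y_S-x|\ge r)\le C_0\,\E_xS/\phi(r),\qquad 0<r\le1,
\end{equation}
for bounded stopping times $S$. Define
\[
r_t:=\phi^{-1}(2C_0t)\asymp\phi^{-1}(t).
\]
With $S=t\wedge\tau_{B(x,r_t)}$, \eqref{e:move} yields
\begin{equation}\label{e:stay}
\p_x(\tau_{B(x,r_t)}>t)\ge1/2\qquad\text{if }r_t\le1.
\end{equation}

\section{Analysis of the test function}\label{s:V}

By (F3), (WS) and \eqref{e:int},
\begin{equation}\label{e:V}
V(r)\asymp\sqrt{\phi(r)},\qquad
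\int_{|h|>r}V(|h|)\nu(|h|)\,dh\le\frac C{V(r)},\qquad r>0.
\end{equation}
In particular $V(r)\ge cr^{\ua/2}$ for $r\le1$. Fix a smooth probability
density $g$ with compact support in $(0,1)$, and for $\eps>0$ let
\[
W(s)=W_\eps(s):=\int_0^1V(s+\eps v)g(v)\,dv .
\]
This function is smooth and non-decreasing. By subadditivity,
\begin{equation}\label{e:W}
0\le W-V\le V(\eps),\qquad |W(s)-W(s')|\le V(|s-s'|).
\end{equation}

\begin{lem}\label{l:flat}
For every $a>0$ and every unit vector $e$,
\[
P.V.\int_{\Rd}\big(W(a+e\cdot h)-W(a)\big)\nu(|h|)\,dh=0.
\]
\end{lem}

\begin{proof}
By isotropy the integral is $\cA W(a)$, where $\cA$ is the
integro-differential generator of $Z^1$. It is finite and continuous in $a$,
by the smoothness of $W$, \eqref{e:V} and \eqref{e:W}. Let
$I=(a-\delta,a+\delta)$ with $0<\delta<a$, so that $0<\E_a\tau_I<\infty$.
Using (F3) in the intervals $I+\eps v$ and integrating in $v$, we get
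$\E_aW(Z^1_{\tau_I})=W(a)$. Apply Dynkin's formula for $Z^1$ to $\xi_nW$,
where $\xi_n\in C_c^\infty(\R)$ and $\one_{[-n,n]}\le\xi_n\le1$. By
\eqref{e:V} and \eqref{e:W}, $\cA(\xi_nW)\to\cA W$ uniformly on $I$. Hence
$\E_a\int_0^{\tau_I}\cA W(Z^1_s)\,ds=0$. Divide by $\E_a\tau_I$ and let
$\delta\downarrow0$.
\end{proof}

The next proposition is the key step. Its bound is uniform in $\eps$ because
no derivative of $W$ is estimated.

\begin{prop}\label{p:key}
Let $\rho$ be a smooth function on $\Rd$, constant outside a compact set,
with $|\rho|\le1$, $|\nabla\rho|\le1$ and $|\nabla^2\rho|\le K$. If
$\rho(x)>0$ and $|\nabla\rho(x)|=1$, then
\[
|\cL(W\circ\rho)(x)|\le C(1+K),
\]
where $C$ does not depend on $\eps$, $\rho$ or $x$.
\end{prop}

\begin{proof}
Let $a:=\rho(x)$, $e:=\nabla\rho(x)$, and
\[
\Delta(h):=W(\rho(x+h))-W(a),\qquad \Delta_0(h):=W(a+e\cdot h)-W(a).
\]
By (J1.1) and Lemma \ref{l:flat},
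\begin{align*}
\cL(W\circ\rho)(x)={}&\int_{|h|>1}
 \big[\Delta(h)J(x,x+h)-\kappa(x,x)\Delta_0(h)\nu(|h|)\big]dh\\
&+\int_{|h|\le1}\Delta(h)\big[\kappa(x,x+h)-\kappa(x,x)\big]\nu(|h|)\,dh\\
&+\kappa(x,x)\int_{|h|\le1}\big[\Delta(h)-\Delta_0(h)\big]\nu(|h|)\,dh .
\end{align*}
By \eqref{e:W}, $|\Delta(h)|\le V(|h|\wedge2)$ and $|\Delta_0(h)|\le V(|h|)$.
So the first integral is bounded, by (J1.2) and \eqref{e:V}. By (K$_\eta$),
the second is at most $C\int_0^1s^{\eta-1-\ua/2}ds<\infty$ in absolute value.

For the third, consider a shell $b/2<|h|\le b$ with $b\le1$, and put
$\omega:=Kb^2$. On the shell, $|\rho(x+h)-a-e\cdot h|\le\omega$. Since $W$ is
monotone,
\[
|\Delta(h)-\Delta_0(h)|\le W(a+e\cdot h+\omega)-W(a+e\cdot h-\omega).
\]
The right side is non-negative and depends only on $s=e\cdot h$. Now
\begin{equation}\label{e:swap}
\begin{split}
&\int_{-b}^{b}\big[W(a+s+\omega)-W(a+s-\omega)\big]ds\\
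&\qquad=\int_{-\omega}^{\omega}\big[W(a+s+b)-W(a+s-b)\big]ds
\ \le\ 2\omega V(2b).
\end{split}
\end{equation}
Indeed, if $U'=W$, then both integrals equal
$U(a+b+\omega)-U(a+b-\omega)-U(a-b+\omega)+U(a-b-\omega)$, and the inequality
is \eqref{e:W}. Enclose the shell in a cube of side $2b$ with one edge
parallel to $e$. Then
\begin{align*}
\int_{b/2<|h|\le b}|\Delta(h)-\Delta_0(h)|\,\nu(|h|)\,dh
&\le\nu(b/2)\,(2b)^{d-1}\,2Kb^2\,V(2b)\\
&\le\frac{CKb}{V(b)}\le CKb^{1-\ua/2}.
\end{align*}
Since $\ua<2$, these bounds are summable over $b=1,\frac12,\frac14,\dots$.
\end{proof}

\section{Estimate of a truncated exit time for $Y$}\label{s:exit}

For the rest of the paper $D$ is a $C^{1,1}$ open set. Let
$R:=1\wedge(R_0/2)\wedge\Lambda^{-1}$, omitting $\Lambda$ if $d=1$. As
$|\varphi(\tilde y)|\le\Lambda|\tilde y|^2/2$, at each $z\in\partial D$ with
inner unit normal $n$ we have
\begin{equation}\label{e:balls}
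B(z+Rn,R)\subset D\subset\Rd\setminus\overline{B(z-Rn,R)}.
\end{equation}
If $z$ is a boundary point nearest to $x\in D$, then $B(x,\delta_D(x))$ is
tangent to the outer ball at $z$, and so $x=z+\delta_D(x)n$.

For an open set $G$, a point $x\in G$, and $t>0$ with $r_t\le1$, define
\[
\sigma=\sigma(G,t,x):=(t/2)\wedge\tau_{G\cap B(x,r_t)}.
\]
We record three properties of this stopping time under $\p_x$. First, the
events $\{\sigma<\tau_G\}$ and $\{Y_\sigma\in G\}$ coincide, and on them either
$\sigma=t/2$ or $|Y_\sigma-x|\ge r_t$. So Markov's inequality and
\eqref{e:move} give
\begin{equation}\label{e:alive}
\p_x(Y_\sigma\in G)\le3\,\E_x\sigma/t.
\end{equation}
Second, if $f(s,w)\ge0$ vanishes for $|w-x|\le r_t$, the L\'evy system gives
\begin{equation}\label{e:levy}
\E_xf(\sigma,Y_\sigma)=\E_x\int_0^\sigma\!\!\int_{\Rd}f(s,w)J(Y_s,w)\,dw\,ds.
\end{equation}
Third, by the strong Markov and semigroup properties,
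\begin{equation}\label{e:smp}
p_G(s,x,y)=\E_x\big[p_G(s-\sigma,Y_\sigma,y);\,Y_\sigma\in G\big],
\qquad s>t/2,\ y\in G.
\end{equation}

\begin{thm}\label{t:exit}
There is a constant $t_0>0$ with $r_{t_0}\le R/100$ such that
\[
\E_x\,\sigma(D,t,x)\asymp t\,\Psi(t,x),\qquad 0<t\le t_0,\ x\in D.
\]
\end{thm}

\begin{proof}
Let $r:=r_t\le R/100$ and $\delta:=\delta_D(x)$. Note that
$V(r)\asymp\sqrt t$. If $\delta\ge r$, then $\Psi(t,x)=1$, and
$t/4\le\E_x\sigma\le t/2$ by \eqref{e:stay}.

Let $\delta<r$, so that $t\Psi(t,x)\asymp\sqrt t\,V(\delta)$. Write
$x=z+\delta n$ as above, and let $G$ be either of the two sets that enclose
$D$ in \eqref{e:balls}. Then $\delta_G(x)=\delta$. Since $\sigma(G,t,x)$
increases with $G$, it suffices to show that
$\E_x\sigma\asymp\sqrt t\,V(\delta)$ for $\sigma=\sigma(G,t,x)$ and both
choices of $G$.

Let $d_G$ be the signed distance to the sphere $\partial G$, positive in $G$.
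Fix a smooth $\zeta:\R\to\R$ with $0\le\zeta'\le1$, $\zeta(s)=s$ for
$|s|\le R/2$, and $\zeta'(s)=0$ for $|s|\ge3R/4$. Put $\rho:=\zeta\circ d_G$
and $u:=V\circ\rho$. Then $0\le u\le V(\delta_G\wedge1)$, and $u=V(\delta_G)$
where $\delta_G\le R/2$. Proposition \ref{p:key} applies at every point of
$G\cap B(x,r)$, with $K$ depending only on $R$ and $d$. Use \eqref{e:dyn} for
$W_\eps\circ\rho$ and let $\eps\downarrow0$. By \eqref{e:W} we obtain
\begin{equation}\label{e:almost}
|\E_xu(Y_\sigma)-V(\delta)|\le C\,\E_x\sigma.
\end{equation}
We claim that
\begin{equation}\label{e:claim}
\E_xu(Y_\sigma)\asymp t^{-1/2}\,\E_x\sigma.
\end{equation}
On the ball $B(x+3rn,r)$ we have $2r<\delta_G<5r$, and hence $u\ge V(r)$. Its
points are within $5r$ of every point of $B(x,r)$. So \eqref{e:levy} gives
\[
\E_xu(Y_\sigma)\ge cV(r)\,r^d\nu(5r)\,\E_x\sigma\ge c\,t^{-1/2}\,\E_x\sigma.
\]
For the converse, note that $u(w)\le V(3r)\one_G(w)$ if $|w-x|\le2r$. If
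$|w-x|>2r$ and $v\in B(x,r)$, then $|w-v|>r$ and $\delta_G(w)\le3|w-v|$, so
$u(w)\le3V(|w-v|\wedge1)$. By \eqref{e:alive}, \eqref{e:levy}, \eqref{e:V}
and (J1.2),
\[
\E_xu(Y_\sigma)\le3\,\E_x\sigma\Big(\frac{V(3r)}t
+\sup_v\int_{|h|>r}V(|h|\wedge1)J(v,v+h)\,dh\Big)\le Ct^{-1/2}\,\E_x\sigma.
\]
This proves \eqref{e:claim}. If $t_0$ is small enough and $t\le t_0$, the
right side of \eqref{e:almost} is therefore at most
$\frac12\E_xu(Y_\sigma)$. Hence
$V(\delta)\asymp\E_xu(Y_\sigma)\asymp t^{-1/2}\E_x\sigma$.
\end{proof}

We fix $N:=1+\lceil T/t_0\rceil$. Then $N\ge2$, and $t/N\le t_0$ for $t\le T$.

\section{Upper bounds}\label{s:up}

We begin with the bounds that involve no boundary decay. Write $J=J^0+J^1$,
where $J^0:=J\one_{\{|x-y|\le1\}}$.

\begin{lem}\label{l:free}
Let $t\le T$.
\begin{description}
\item[\rm(a)] If $U$ is open and $J(x,y)\le C_1\nu(|x-y|)$ on $U\times U$, then
$p_U(t,x,y)\le Cq(t,|x-y|)$, with $C$ depending on $C_1$.
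\item[\rm(b)] If $J^1$ is bounded, then $p(t,x,y)\le C\big(q(t,|x-y|)+t\big)$.
\item[\rm(c)] Under {\rm(J2)} with $\beta\in[0,1]$, \eqref{e:free} holds.
\end{description}
\end{lem}

\begin{proof}
Let $A_U$ and $A_U^0$ be the $L^2(U)$-generators of the killed processes with
kernels $J$ and $J^0$. By (J1.2) their forms differ by a bounded form, and
$A_U=A^0_U+\cK_U-k$. Here $\cK_U$ is the bounded operator on $L^2(U)$ with
kernel $J^1$, and $k(x):=\int_{\Rd}J^1(x,y)\,dy$. By the Dyson--Phillips
series, adding a bounded positivity preserving operator to such a generator
increases its semigroup. The resulting inequalities between continuous
kernels hold everywhere.

(a) Let $\tilde J:=J^0+C_1\nu(|x-y|)\one_{\{|x-y|>1\}}$, and mark the
corresponding objects with a tilde. The operator
$\tilde A_U+\|\tilde k\|_\infty-A_U$ is bounded and preserves positivity. So
$p_U\le e^{T\|\tilde k\|_\infty}\tilde p_U\le C\tilde p$, and (F1) applies to
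$\tilde p$.

For (b) and (c), take $U=\Rd$. Let $P^0_t$ and $p^0$ be the semigroup and the
density for $J^0$. Then $p^0\le Cq$ by (a). Since $k\ge0$,
\begin{equation}\label{e:dyson}
P_t\le P_t^0+\sum_{n\ge1}\int_{0<s_1<\dots<s_n<t}
P^0_{s_1}\cK P^0_{s_2-s_1}\cdots\cK P^0_{t-s_n}\,ds .
\end{equation}
The kernel of the $n$th term is at most
$\|J^1\|_\infty\|k\|_\infty^{n-1}t^n/n!$, which gives (b).

(c) For $\beta=0$ this is (a). For $\beta\in(0,1]$, the weight
$w(x,y):=e^{\gamma_1|x-y|^\beta}$ satisfies $w(x,y)\le w(x,z)w(z,y)$. Let
$p^Z\asymp q$ be the transition density of $Z$. For $s\le T$ we have
\[
w\,J^1\le Cp^Z(1,\cdot,\cdot),\qquad
w\,p^0(s,\cdot,\cdot)\le Cp^Z(s,\cdot,\cdot).
\]
The first inequality comes from (J2). The second comes from $p^0\le Cq$ at
bounded distances, and from (F2) for $J^0$ at large distances $\ell$, since
$(s/(T\ell))^{a\ell}\le(s/T)\ell^{-a\ell}$ when $a\ell\ge1$. Now
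\eqref{e:dyson} and the semigroup property of $p^Z$ give
\[
w(x,y)p(t,x,y)\le\sum_{n\ge0}\frac{C^{2n+1}t^n}{n!}\,p^Z(t+n,x,y)
\le C't\,\nu(|x-y|),
\]
because $p^Z(t+n,x,y)\le C(t+n)\nu(|x-y|)$. Together with (a), this is
\eqref{e:free}.
\end{proof}

Let $\uJ(b):=\sup\{J(z,w):z,w\in D,\ |z-w|>b\}$, with $\sup\emptyset=0$.

\begin{prop}\label{p:up}
Let $t\le T$, $r:=r_{t/N}$ and $b\ge2r$. For all $x,y\in D$,
\begin{equation}\label{e:up}
p_D(t,x,y)\le C\,\Psi(t,x)\Psi(t,y)
\Big[\sup_{\substack{t/2\le s\le t\\|z-x|\le b,\ |w-y|\le b}}p_D(s,z,w)
+t\,\uJ(b-r)\Big].
\end{equation}
\end{prop}

\begin{proof}
Let $\sigma:=\sigma(D,t/N,x)\le t/4$. By Theorem \ref{t:exit} and
\eqref{e:alive}, for every $x\in D$,
\[
\E_x\sigma\le Ct\,\Psi(t,x),\qquad
\p_x(\tau_D>t/2)\le\p_x(Y_\sigma\in D)\le C\,\Psi(t,x).
\]
Let $3t/4\le s\le t$, and split \eqref{e:smp} according to whether
$|Y_\sigma-x|\le b$ or not. In the second part use \eqref{e:levy} and
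\[
\int_Dp_D(s-v,z,y)\,dz=\p_y(\tau_D>s-v)\le C\,\Psi(t,y),\qquad 0\le v\le t/4.
\]
The result is
\[
p_D(s,x,y)\le C\,\Psi(t,x)
\Big[\sup_{\substack{s-t/4\le s'\le s\\|z-x|\le b}}p_D(s',z,y)
+t\,\Psi(t,y)\,\uJ(b-r)\Big].
\]
Take $s=t$. Then apply the same inequality to $p_D(s',z,y)=p_D(s',y,z)$, and
use $\Psi(t,z)\le1$.
\end{proof}

\begin{proof}[Proofs of the upper bound in \eqref{e:A} and of Theorem
\ref{t:B}(1)]
In both theorems $J\le C\nu$ on $D\times D$. So $\uJ\le C\nu$, and $p_D\le Cq$
by Lemma \ref{l:free}(a). Put $\ell:=|x-y|$ and take $b:=2r\vee(\ell/3)$ in
\eqref{e:up}. Recall that $r\asymp\phi^{-1}(t)$ and $r\le1/100$. If
$\ell\le6r$, the bracket is at most $C[\phi^{-1}(t)]^{-d}$. If $\ell>6r$, then
$|z-w|\ge\ell/3$ and $b-r\ge\ell/6$, so the bracket is at most $Ct\nu(\ell)$.
Thus, in the setting of either theorem,
\begin{equation}\label{e:upq}
p_D(t,x,y)\le C\,\Psi(t,x)\Psi(t,y)\,q(t,\ell).
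\end{equation}

Now assume (J2). Let $m:=6$ if $\beta<\infty$ and $m:=4$ if $\beta=\infty$.
For $\ell<m$, Theorem \ref{t:B}(1) follows from \eqref{e:upq}. For $\ell\ge m$
we have $|z-w|\ge\ell/m\ge1$. By \eqref{e:free} and the definition of $F$, the
supremum in \eqref{e:up} is then at most $CF_{a_0,\gamma_1}(t,\ell/m)$. If
$\beta=\infty$, then $\uJ(b-r)=0$, because $b-r>1$. If $\beta<\infty$, then
\[
t\,\uJ(b-r)\le Ct\,\nu(\ell/6)e^{-\gamma_1(\ell/6)^\beta}
\le CF_{\gamma_1,\gamma_1}(t,\ell/6).
\]
Since $F_{a,\gamma}$ is non-increasing in $a$, the proof is complete.
\end{proof}

\section{Lower bounds}\label{s:low}

Let $\lJ(b):=\inf\{J(z,w):0<|z-w|\le b\}$. For each $x\in D$ there is a unit
vector $e_x$ such that
\begin{equation}\label{e:cork}
B(x+se_x,s)\subset D,\qquad 0<s\le R/4.
\end{equation}
If $\delta_D(x)\le R/2$, the vector $n$ of \eqref{e:balls} at a nearest
boundary point has this property. Otherwise every unit vector has it.

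\begin{lem}\label{l:jump}
For $t\le t_0$ and all $x,y\in D$,
\[
p_D(t,x,y)\ge c\,\Psi(t,x)\Psi(t,y)\,t\,\lJ(|x-y|+11r_t).
\]
\end{lem}

\begin{proof}
Let $r:=r_t$. One of the points $y+2re_y$ and $y+8re_y$ is at distance at
least $3r$ from $x$; call it $v$. By \eqref{e:cork}, $B:=B(v,2r)\subset D$.
For $\sigma':=\sigma(D,t,y)$, \eqref{e:levy} and Theorem \ref{t:exit} give
\[
\p_y\big(Y_{\sigma'}\in B(v,r)\big)\ge c\,r^d\nu(10r)\,\E_y\sigma'
\ge c\,\Psi(t,y).
\]
By \eqref{e:stay}, a path started in $B(v,r)$ stays in $B$ up to time $t$
with probability at least $1/2$. As $\sigma'\le t/2$, the strong Markov
property gives
\[
\int_Bp_D(s,y,z)\,dz\ge c\,\Psi(t,y),\qquad t/2\le s\le t.
\]
The ball $B$ does not meet $\overline{B(x,r)}$. So for
$\sigma:=\sigma(D,t,x)$, by \eqref{e:smp}, \eqref{e:levy} and symmetry,
\begin{align*}
p_D(t,x,y)&\ge\E_x\int_0^\sigma\!\!\int_BJ(Y_s,z)\,p_D(t-s,y,z)\,dz\,ds\\
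&\ge c\,\E_x\sigma\;\lJ(|x-y|+11r)\,\Psi(t,y).
\end{align*}
It remains to apply Theorem \ref{t:exit} once more.
\end{proof}

The points of the following chain may be arbitrarily close to $\partial D$,
and they may be repeated.

\begin{prop}\label{p:chain}
Let $t\le T$, $n\ge N$ and $r:=r_{t/n}$. For any points
$x=x_0,x_1,\dots,x_n=y$ of $D$,
\begin{equation}\label{e:chain}
p_D(t,x,y)\ge c^n\,\Psi(t,x)\Psi(t,y)\,r^{-d}
\prod_{i=1}^n\frac{\lJ(|x_i-x_{i-1}|+17r)}{\nu(r)},
\end{equation}
with $c$ independent of $n$. Moreover $17r<1/5$.
\end{prop}

\begin{proof}
We have $t/n\le t_0$, so $r\le R/100$. In the Chapman--Kolmogorov equation
with $n$ steps of length $t/n$, restrict the $i$th variable, $0<i<n$, to
$B(x_i+2re_{x_i},r)$. This ball lies within $3r$ of $x_i$. On it
$\delta_D\ge r$, and so $\Psi(t/n,\cdot)=1$. Apply Lemma \ref{l:jump} to each
step, and note that $\Psi(t/n,\cdot)\ge\Psi(t,\cdot)$ and
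$(t/n)r^d=1/(2C_0\nu(r))$.
\end{proof}

In the remaining proofs $\ell:=|x-y|$ and $\Pi:=\Psi(t,x)\Psi(t,y)$.

\begin{proof}[Proofs of Theorem \ref{t:A}(1) and Theorem \ref{t:B}(2), (4)]
Take $n=N$ and $x_1=\dots=x_{N-1}=x$ in \eqref{e:chain}. Since
$\lJ(17r)\ge c\nu(r)$, we get
\begin{equation}\label{e:one}
p_D(t,x,y)\ge c\,\Pi\,t\,\lJ(\ell+17r).
\end{equation}
Here $r=r_{t/N}\asymp\phi^{-1}(t)$, so $t\nu(\ell+17r)\asymp q(t,\ell)$.

Under (J1) with $D$ bounded, (J1.3) turns \eqref{e:one} into the lower bound
in \eqref{e:A}. The same bound, for a ball containing the $1$-neighborhood of
$D$, shows that $p\ge cq$ on $(0,T]\times D\times D$. If $J^1$ is bounded,
Lemma \ref{l:free}(b) gives $p\le Cq$ there too. This proves Theorem
\ref{t:A}(1).

Under (J2), \eqref{e:one} gives
\[
p_D(t,x,y)\ge c\,\Pi\,q(t,\ell)/\chi(\ell+1/5).
\]
Note that $q(t,\ell)\asymp t\nu(\ell)$ for $\ell\ge1$. For $\beta\le1$, part (2)
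follows from $\chi(\ell+1/5)\le Ce^{\gamma_2\ell^\beta}$. In the other two
cases of (2), $\chi(\ell+1/5)\le C$. Part (4) follows from
$\ell+1/5\le5\ell/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}(3)]
Let $H:=1+\log^+(T\ell/t)$ and $b:=H^{1/\beta}\ge1$, where $1/\infty=0$.
Suppose first that $\ell\ge4b/5$, which is always so when $\beta=\infty$. Cut
a curve of length at most $\lambda_1\ell$ from $x$ to $y$ in $D$ into
$n:=N\lceil2\lambda_1\ell/b\rceil\le C\ell/b$ arcs of equal length. Their
endpoints satisfy $|x_i-x_{i-1}|+17r\le b$. By (J2), (WS) and
$t/n\ge ct/\ell\ge ce^{-H}$,
\[
\lJ(b)\ge\frac{c\,\nu(b)}{\chi(b)}\ge e^{-CH},\qquad
\frac1{\nu(r)}\ge c\,(t/n)^{1+d/\la}\ge e^{-CH}.
\]
Hence \eqref{e:chain} yields
\begin{equation}\label{e:far}
p_D(t,x,y)\ge\Pi\,e^{-CnH}\ge\Pi\,\exp\big(-C\ell H^{1-1/\beta}\big).
\end{equation}
If $\beta=\infty$, put $\ell':=5\ell/4\ge1$. Then
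$\ell H\le3+2\ell'\log(T\ell'/t)$, and the assertion follows.

If $\beta<\infty$ and $\ell\ge1$, part (4) gives
$p_D(t,x,y)\ge c\,\Pi\,te^{-C\ell^\beta}$. When $\ell\ge4b/5$ we also have
\eqref{e:far}. When $\ell<4b/5$ we have $\ell^\beta\le\ell H^{1-1/\beta}$. In
both cases
\[
p_D(t,x,y)\ge c\,\Pi\,t\exp\big(-C(\ell H^{1-1/\beta}\wedge\ell^\beta)\big).
\]
Finally, $\ell H^{1-1/\beta}\le3+2\ell(\log(T\ell/t))^{1-1/\beta}$.
\end{proof}

\begin{proof}[Proofs of Theorems \ref{t:A}(2) and \ref{t:B}(5)]
Let $\Phi:=\sqrt{\phi(\delta_D)}$. As $D$ is bounded,
$\Phi\asymp\Psi(T,\cdot)$. We first check that
\begin{equation}\label{e:T}
p_D(T,x,y)\asymp\Phi(x)\Phi(y).
\end{equation}
Under (J1) this is \eqref{e:A}. In Theorem \ref{t:B}(5) the upper bound is
\eqref{e:upq}. For the lower bound, use connectedness to join $x$ to $y$ by a
sequence in $D$ with steps at most $1/2$ and with as few terms as possible.
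Its even-numbered terms are more than $1/2$ apart, so their number is bounded
in terms of $\diam(D)$. Repeat a term if necessary to have $n\ge N$, and apply
\eqref{e:chain}.

By \eqref{e:T}, the killed semigroup $P^D_t$ is Hilbert--Schmidt at time $T$,
with a positive kernel. So its generator has a largest eigenvalue
$-\lambda^D$, with an eigenfunction $f\ge0$. We take the version
$f=e^{\lambda^DT}P_T^Df$ and normalize it by $\int_D\Phi f=1$. Then
\eqref{e:T} gives $e^{-\lambda^DT}f\asymp\Phi$. Integrating against $\Phi$, we
find $e^{-\lambda^DT}\asymp\int_D\Phi^2\asymp1$, and so $f\asymp\Phi$. For
$t\ge T$,
\[
p_D(t,x,y)=P^D_{t-T}\big[p_D(T,\cdot,y)\big](x)
\asymp P^D_{t-T}f(x)\,\Phi(y)\asymp e^{-\lambda^Dt}\Phi(x)\Phi(y).
\]
Lastly $\lambda^D\|f\|_2^2=\mathcal E(f,f)>0$ by (J1.1), since $f$, extended by
zero, is not constant.
\end{proof}

\begin{remark}\label{r:ex}
Here are the examples announced in Remark \ref{r:stat}. They play no part in
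the proofs.

(i) Let $\phi(r)=r^\alpha$ with $0<\alpha<d\wedge2$, $\kappa=1$ and
$D=B(0,5)$. Choose disjoint balls $B(x_k,2\eps_k)\subset B(0,1)$, $k\ge1$, and
a unit vector $e$. Put $y_k:=x_k+3e$,
$A_k:=B(x_k,\eps_k)\cup B(y_k,\eps_k)$ and $E_k:=B(10ke,2\eps_k)$. The kernel
\[
J(x,y):=\nu(|x-y|)+\sum_{k}\eps_k^{-d}
\big(\one_{A_k\times E_k}+\one_{E_k\times A_k}\big)(x,y)
\]
satisfies (J1). Define $t=t_k$ by $r_t=\eps_k$. By \eqref{e:smp} and
\eqref{e:levy} with $G=\Rd$, and by \eqref{e:stay}, both $p(t,x_k,z)$ and
$p(t,y_k,z)$ are at least $t\eps_k^{-d}/8$ for $z\in B(10ke,\eps_k)$. Hence
$p(2t,x_k,y_k)\ge ct\,\eps_k^{\alpha-d}$. On the other hand
$p_D(2t,x_k,y_k)\le Ct$, and $\Psi(2t,x_k)=\Psi(2t,y_k)=1$ for large $k$. So
the lower bound in \eqref{e:A} fails with $p$ in place of $q$.

(ii) Assume (J2) with $\beta=2$, which implies (J1). Let
$D=B(x,1)\cup B(y,1)$ with $\ell=|x-y|$ large. The L\'evy system at the exit
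time from $B(x,1)$ gives $p_D(1,x,y)\le Ce^{-\gamma_1(\ell-2)^2}$. Theorem
\ref{t:B}(3) for a large ball gives
$p(1,x,y)\ge c\,e^{-C\ell\sqrt{\log\ell}}$. So the constant in that lower
bound cannot be independent of $\diam(D)$.
\end{remark}

\begin{thebibliography}{99}
\bibitem{BBCK} M. T. Barlow, R. F. Bass, Z.-Q. Chen and M. Kassmann.
Non-local Dirichlet forms and symmetric jump processes.
\emph{Trans. Amer. Math. Soc.} 361 (2009), 1963--1999.

\bibitem{BGK} M. T. Barlow, A. Grigor'yan and T. Kumagai.
Heat kernel upper bounds for jump processes and the first exit time.
\emph{J. Reine Angew. Math.} 626 (2009), 135--157.

\bibitem{BGR10} K. Bogdan, T. Grzywny and M. Ryznar.
Heat kernel estimates for the fractional Laplacian with Dirichlet conditions.
\emph{Ann. Probab.} 38 (2010), 1901--1923.

\bibitem{BGR14} K. Bogdan, T. Grzywny and M. Ryznar.
Dirichlet heat kernel for unimodal L\'evy processes.
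\emph{Stochastic Process. Appl.} 124 (2014), 3612--3650.

\bibitem{BGR15} K. Bogdan, T. Grzywny and M. Ryznar.
Barriers, exit time and survival probability for unimodal L\'evy processes.
\emph{Probab. Theory Related Fields} 162 (2015), 155--198.

\bibitem{CKK09} Z.-Q. Chen, P. Kim and T. Kumagai.
On heat kernel estimates and parabolic Harnack inequality for jump processes
on metric measure spaces.
\emph{Acta Math. Sin. (Engl. Ser.)} 25 (2009), 1067--1086.

\bibitem{CKK11} Z.-Q. Chen, P. Kim and T. Kumagai.
Global heat kernel estimates for symmetric jump processes.
\emph{Trans. Amer. Math. Soc.} 363 (2011), 5021--5055.

\bibitem{CKS10} Z.-Q. Chen, P. Kim and R. Song.
Heat kernel estimates for the Dirichlet fractional Laplacian.
\emph{J. Eur. Math. Soc.} 12 (2010), 1307--1329.

\bibitem{CKS12} Z.-Q. Chen, P. Kim and R. Song.
Sharp heat kernel estimates for relativistic stable processes in open sets.
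\emph{Ann. Probab.} 40 (2012), 213--244.

\bibitem{CKS14} Z.-Q. Chen, P. Kim and R. Song.
Dirichlet heat kernel estimates for rotationally symmetric L\'evy processes.
\emph{Proc. Lond. Math. Soc.} 109 (2014), 90--120.

\bibitem{CK} Z.-Q. Chen and T. Kumagai.
Heat kernel estimates for jump processes of mixed types on metric measure
spaces. \emph{Probab. Theory Related Fields} 140 (2008), 277--317.

\bibitem{CKSV} S. Cho, P. Kim, R. Song and Z. Vondra\v cek.
Factorization and estimates of Dirichlet heat kernels for non-local operators
with critical killings. \emph{J. Math. Pures Appl.} 143 (2020), 208--256.

\bibitem{DS} E. B. Davies and B. Simon.
Ultracontractivity and the heat kernel for Schr\"odinger operators and
Dirichlet Laplacians. \emph{J. Funct. Anal.} 59 (1984), 335--395.

\bibitem{GR} F. Grube and X. Ros-Oton.
Boundary regularity for general elliptic operators of order $2s$.
arXiv:2605.18711.

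\bibitem{GKK} T. Grzywny, K.-Y. Kim and P. Kim.
Estimates of Dirichlet heat kernel for symmetric Markov processes.
\emph{Stochastic Process. Appl.} 130 (2020), 431--470. Statements and
numbering are quoted from the preprint, arXiv:1512.02717.

\bibitem{KK} K.-Y. Kim and P. Kim.
Two-sided estimates for the transition densities of symmetric Markov processes
dominated by stable-like processes in $C^{1,\eta}$ open sets.
\emph{Stochastic Process. Appl.} 124 (2014), 3055--3083.

\bibitem{KW} M. Kim and M. Weidner.
Optimal boundary regularity and Green function estimates for nonlocal
equations in divergence form. arXiv:2408.12987.

\bibitem{KSV} P. Kim, R. Song and Z. Vondra\v cek.
Two-sided Green function estimates for killed subordinate Brownian motions.
\emph{Proc. Lond. Math. Soc.} 104 (2012), 927--958.

\bibitem{SU} R. L. Schilling and T. Uemura.
On the structure of the domain of a symmetric jump-type Dirichlet form.
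\emph{Publ. Res. Inst. Math. Sci.} 48 (2012), 1--20.

\bibitem{Sil} M. L. Silverstein.
Classification of coharmonic and coinvariant functions for a L\'evy process.
\emph{Ann. Probab.} 8 (1980), 539--575.

\bibitem{U} \emph{Unimodal L\'evy processes: heat kernels, potential kernels,
exit times, and survival probabilities.} Preprint, arXiv:2612.46163.
\end{thebibliography}

\end{document}
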